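\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{On the convergence of moments of Student's $t$-statistic:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be Student's $t$-statistic of $n$ i.i.d.\ observations, taken to be
zero when all of them coincide. Jonsson proved that if $T_n\dto T$ and
$\E|T_{n_0}|^r<\infty$ for some $n_0\geq2$ and $r>0$, then
$\E|T_n|^r\to\E|T|^r<\infty$. We derive this theorem, in full generality, from
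two elementary inequalities. One compares $T_n$ with the $t$-statistic of a
subsample. The other comes from splitting the sample in two at random, and it
replaces the theorem of Gin\'e, G\"otze and Mason used in the original proof.
Jonsson's characterization of $\E|T_n|^r<\infty$ is also obtained in a few
lines.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $X,X_1,X_2,\ldots$ are independent real random variables with a
common distribution $F$, which is arbitrary. Put $S_n=\sum_{i=1}^nX_i$ and
$V_n=(\sum_{i=1}^nX_i^2)^{1/2}$. The \emph{self-normalized sum} is
$Z_n=S_n/V_n$, with $0/0=0$, and for $n\geq2$ the \emph{$t$-statistic} is
\[
T_n=\begin{cases}
S_n/(\sqrt n\,\hat\sigma_n), & \hat\sigma_n>0,\\
0, & \hat\sigma_n=0,
\end{cases}
\qquad\text{where }\
\hat\sigma_n^2=\frac1{n-1}\sum_{i=1}^n(X_i-S_n/n)^2 .
\]
Gin\'e, G\"otze and Mason \cite{GGM} showed that $\{Z_n\}$ is uniformly
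sub-Gaussian as soon as it is tight. Its moments therefore converge whenever
its distributions do. The moments of $T_n$ are more delicate, since nearly
constant samples can make them infinite. Jonsson \cite[Theorem~6.2]{Jonsson}
showed that the $r$th absolute moment converges nevertheless, provided it is
finite for a single sample size.

His proof is the only one that we know of. It uses an integral representation
of $\E|T_n|^r$, two extremal problems in $\mathbb R^n$, a criterion for
finiteness of $\E|T_n|^r$, a monotonicity argument in $n$ and Pratt's lemma.
It also takes the theorem of \cite{GGM} as given. A recent proof of the
required moment bounds for $Z_n$, valid also for random vectors, is due to
Wang and Zhou \cite[Section~3.2]{WZ}. In the manner of \cite{GGM}, they combine
a block estimate for mixed moments, the Paley--Zygmund inequality and an
expansion of the even moments over patterns of indices. The purpose of this
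note is to give a self-contained proof of Jonsson's theorem which needs none
of these steps.

\section{Summary}

The main result is the convergence theorem, Theorem~\ref{main}. It rests on two
lemmas. Lemma~\ref{sub} bounds $|T_n|$, at the cost of a factor $n$, in terms of
the $t$-statistic of any non-constant subsample. Lemma~\ref{split} states that
doubling the level essentially squares $\sup_n\p(|Z_n|>t)$, so that tightness
forces exponential tails.

The lemmas are combined as follows. When $Z_n^2\leq n/2$, we have
$|T_n|\leq\sqrt2|Z_n|$ and Lemma~\ref{split} suffices. When $Z_n^2>n/2$, some
$n_0$ of the observations control the size of $T_n$, while the remaining ones
have a very large self-normalized sum. The two groups are independent, and the
second event is rare enough to absorb any power of $n$.

For completeness, Theorem~\ref{char} reproves the other principal result of
\cite{Jonsson}, the criterion for finiteness of $\E|T_n|^r$. It is not used in
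the proof of Theorem~\ref{main}.

\begin{remark*}
Both theorems are Jonsson's, and the exponential bound in Lemma~\ref{split} is a
weaker form of \cite[Theorem~2.5]{GGM}. Our contribution lies in the proofs,
whose ingredients have the following precedents. Passing to a non-constant
subsample occurs in the proof of \cite[Theorem~4.1]{Jonsson}. Gaining
independence by replacing $V_n$ with the norms of disjoint blocks is a device
of \cite{GGM}; see also \cite{WZ}. Deleting observations from a large
self-normalized sum is familiar from large deviation theory, as in \cite{JSW}.
The squaring inequality \eqref{square} is analogous to the inequalities of
Kahane \cite{Kahane} and Hoffmann-J{\o}rgensen \cite{HJ} for sums of independent
symmetric variables. The relation \eqref{TZ} between $T_n$ and $Z_n$, and the
use of random signs in this setting, are found in Efron \cite{Efron}.
\end{remark*}

\section{Characterizing $\E|T_n|^r<\infty$ through pointwise bounds}

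Write $[n]=\{1,\ldots,n\}$. For a finite set $A\subset\NN$ with $m\geq2$
elements, let $\bar X_A$ and $T_A$ be the mean and the $t$-statistic of the
subsample $(X_i)_{i\in A}$, and define
\begin{equation}\label{D}
D_A=\Bigl(\sum_{i\in A}(X_i-\bar X_A)^2\Bigr)^{1/2}
   =\min_{c\in\mathbb R}\Bigl(\sum_{i\in A}(X_i-c)^2\Bigr)^{1/2}.
\end{equation}
Thus $T_A=\sqrt{m(m-1)}\,\bar X_A/D_A$ unless the subsample is constant. The
subscript $[n]$ is abbreviated to $n$.

\begin{lemma}\label{sub}
If $A\subset[n]$ and the values $X_i$, $i\in A$, are not all equal, then
\[
|T_n|\leq n(1+|T_A|).
\]
\end{lemma}

\begin{theo}[{\cite[Theorem~3.1]{Jonsson}}]\label{char}
Fix $n\geq2$ and $r>0$. Put $M=\max_{i\leq n}|X_i-X_1|$, and let $W=|X_1|/M$ if
$M>0$ and $W=0$ otherwise. With $p_x=\p(X=x)$, the following conditions are
equivalent:
\begin{align*}
\textup{(i)}\quad&\E|T_n|^r<\infty;\\
\textup{(ii)}\quad&\E W^r<\infty;\\
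\textup{(iii)}\quad&\int_{x\neq0}\int_0^1h^{-(r+1)}
 \bigl(\p(|X-x|<h|x|)^{n-1}-p_x^{n-1}\bigr)\dd h\dd F(x)<\infty.
\end{align*}
\end{theo}

\begin{proof}[Proof of Lemma \ref{sub}]
By \eqref{D}, $0<D_A\leq D_n$. Each of $X_1,\ldots,X_n$ lies within $D_n$ of
$\bar X_n$, and hence so does $\bar X_A$. Therefore
\[
\frac{|T_n|}{n}\leq\frac{|\bar X_n|}{D_n}
\leq1+\frac{|\bar X_A|}{D_A}\leq1+|T_A|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
If $M=0$, then $T_n=W=0$. Suppose that $M>0$. We have $M\leq2D_n$ and
$|\bar X_n-X_1|\leq\min(M,D_n)$, and taking $c=X_1$ in \eqref{D} gives
$D_n\leq\sqrt{n-1}\,M$. Consequently,
\[
\frac{|T_n|}{n}\leq1+\frac{|X_1|}{D_n}\leq1+2W,
\qquad
W\leq1+\frac{|\bar X_n|}{M}\leq1+|T_n|,
\]
so (i) and (ii) are equivalent.

Given $X_1=x$, the event $\{W>1/h\}=\{0<M<h|X_1|\}$ has probability
$\p(|X-x|<h|x|)^{n-1}-p_x^{n-1}$ if $x\neq0$, and probability zero if $x=0$. By
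Tonelli's theorem, the integral in (iii) equals
\[
\int_0^1h^{-(r+1)}\p(W>1/h)\dd h=\int_1^\infty t^{r-1}\p(W>t)\dd t,
\]
which is finite exactly when (ii) holds.
\end{proof}

\section{Tightness and exponential tails}

For $t\geq0$, define
\[
G(t)=\sup_{n\geq1}\p(|Z_n|>t).
\]
This function is non-increasing, and $\{Z_n\}$ is tight if and only if
$G(t)\to0$ as $t\to\infty$. Write $S_A=\sum_{i\in A}X_i$ and
$V_A=(\sum_{i\in A}X_i^2)^{1/2}$. Since the observations are i.i.d., every
fixed finite set $A\subset\NN$, the empty set included, satisfies
\begin{equation}\label{GA}
\p(|S_A|>tV_A)\leq G(t).
\end{equation}

\begin{lemma}\label{split}
For every $F$ and every $t\geq0$,
\begin{equation}\label{square}
G(2t+2)\leq\tfrac43\,G(t)^2.
\end{equation}
Consequently, if $\{Z_n\}$ is tight, there is a constant $c>0$ such that
$G(t)\leq\mathrm e^{-ct}$ for all large $t$.
\end{lemma}

\begin{proof}
Divide $[n]$ into two sets $A$ and $B$ by tossing a fair coin for each index,
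independently of the sample, and put $\Delta=S_A-S_B$. Given the sample,
$\Delta$ is a sum $\sum\pm X_i$ with independent fair signs, so its conditional
second moment is $V_n^2$. By Chebyshev's inequality, $|\Delta|\leq2V_n$ with
conditional probability at least $3/4$.

If $|\Delta|\leq2V_n$ and $|S_n|>(2t+2)V_n$, then both $S_A=(S_n+\Delta)/2$ and
$S_B=(S_n-\Delta)/2$ exceed $tV_n$ in absolute value. Since $V_A,V_B\leq V_n$,
\[
\tfrac34\,\p(|Z_n|>2t+2)\leq\p(|S_A|>tV_A,\ |S_B|>tV_B)\leq G(t)^2 .
\]
In the last step we condition on the coins and apply \eqref{GA} to the two
subsamples, which are then independent. This proves \eqref{square}.

For $s\geq2$, put $H(s)=\frac43G(s-2)$, so that \eqref{square} reads
$H(2s)\leq H(s)^2$. Under tightness, choose $a\geq2$ with
$H(a)\leq\mathrm e^{-1}$. For integers $k\geq0$ and $2^ka\leq t<2^{k+1}a$,
iteration gives $G(t)\leq H(2^ka)\leq\exp(-2^k)\leq\exp(-t/(2a))$.
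\end{proof}

\section{Convergence}

In \cite{Jonsson}, the convergence hypothesis is placed on $T_n$ in the abstract
and on $Z_n$ in the theorem itself. We cover both versions.

\begin{theo}[{\cite[Theorem~6.2]{Jonsson}}]\label{main}
Suppose that $T_n\dto T$ or $Z_n\dto T$, where $T$ is a real random variable.
Let $r>0$, and suppose that $\E|T_{n_0}|^r<\infty$ for some $n_0\geq2$. Then
\[
\lim_{n\to\infty}\E|T_n|^r=\E|T|^r<\infty .
\]
\end{theo}

\begin{proof}
If $F$ is concentrated at a point $b$, then $T_n=0$ and $Z_n=\sqrt n\sign(b)$,
so either hypothesis forces $T=0$ and the claim is trivial. Otherwise,
$0<F(x)<1$ for some $x$, and $\p(\hat\sigma_n=0)\leq F(x)^n+(1-F(x))^n\to0$. On
$\{\hat\sigma_n>0\}$, the identity $(n-1)\hat\sigma_n^2=V_n^2-S_n^2/n$ gives
\begin{equation}\label{TZ}
T_n=Z_n\sqrt{\frac{n-1}{n-Z_n^2}},\qquad
Z_n=T_n\sqrt{\frac{n}{n-1+T_n^2}}.
\end{equation}
By Slutsky's theorem, each of the two convergence hypotheses thus implies the
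other. In particular, $\{Z_n\}$ is tight, and $G$ decays exponentially by
Lemma~\ref{split}. We split $\E|T_n|^r$ according to whether or not
$Z_n^2\leq n/2$.

First, consider $T_n'=T_nI\{Z_n^2\leq n/2\}$. Then $T_n'\dto T$, because
$\p(Z_n^2>n/2)\to0$. Also $|T_n'|\leq\sqrt2|Z_n|$ by \eqref{TZ}, so that
$\p(|T_n'|>t)\leq G(t/\sqrt2)$ for all $n$. Hence $\{|T_n'|^r\}$ is uniformly
integrable, and
\begin{equation}\label{bulk}
\E\bigl(|T_n|^rI\{Z_n^2\leq n/2\}\bigr)\to\E|T|^r<\infty .
\end{equation}

Next, write $m=n_0$, let $n\geq2m$ and put $t_n=\sqrt{n/2}-\sqrt m$. Suppose
that $Z_n^2>n/2$ and $T_n\neq0$. Two of the observations then differ, so
Lemma~\ref{sub} applies to some $A\subset[n]$ with $|A|=m$. By the
Cauchy--Schwarz inequality, $|S_A|\leq\sqrt m\,V_n$. The complement
$A^c=[n]\setminus A$ therefore satisfies
\[
|S_{A^c}|\geq|S_n|-\sqrt m\,V_n>t_nV_n\geq t_nV_{A^c}.
\]
Summing over all candidates for $A$, we obtain, for every sample,
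\[
|T_n|^rI\{Z_n^2>n/2\}\leq
n^r\sum_{A\subset[n],\,|A|=m}(1+|T_A|)^r\,I\{|S_{A^c}|>t_nV_{A^c}\}.
\]
There are at most $n^m$ terms. In each of them, the two factors depend on
disjoint sets of observations and are thus independent, and $T_A$ is
distributed as $T_m$. By \eqref{GA},
\begin{equation}\label{tail}
\E\bigl(|T_n|^rI\{Z_n^2>n/2\}\bigr)\leq
n^{r+m}\,G(t_n)\,\E(1+|T_m|)^r\to0,
\end{equation}
since the last expectation is finite, $G$ decays exponentially and
$t_n\sim\sqrt{n/2}$. Adding \eqref{bulk} and \eqref{tail} completes the proof.
\end{proof}

\end{document}
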